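\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, latexsym}

\newcommand\C{{\mathbb C}}
\newcommand\D{{\mathbb D}}
\newcommand\B{{\mathbb B}}
\newcommand\R{{\mathbb R}}
\newcommand\dee{\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Recovering a Complex Manifold from Isomorphisms\\
and Embeddings of Its Semigroup of Endomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend in two directions a theorem of S.~Merenkov, by which a bounded domain in $\C^n$ is determined by its semigroup of analytic endomorphisms.

1. Boundedness is replaced by a much weaker condition. Let $X$ be any domain in a Stein manifold that has either one non-constant bounded holomorphic function or one non-constant entire curve. Then every isomorphism of its semigroup onto that of a complex manifold is induced by a biholomorphic or antibiholomorphic map. This covers all pseudoconvex Reinhardt domains, in every dimension.

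2. Isomorphisms are replaced by embeddings. If $X$ is a bounded domain or $\C^n$, then every injective homomorphism of its semigroup into that of a complex manifold $Y$, of any dimension, admits an equivariant real analytic embedding $X\to Y$. This embedding is holomorphic, antiholomorphic, or totally real.
\end{abstract}

\section{Introduction}

By a theorem of L.~Bers, the ring of holomorphic functions of a plane domain determines the domain up to a conformal or anticonformal map. L.~Rubel proposed to replace this ring by the semigroup $E(X)$ of holomorphic maps of a complex manifold $X$ into itself. A.~Hinkkanen \cite{aH92} found that some hypothesis on $X$ is then needed, and he described the automorphisms of $E(\C)$. A.~Eremenko \cite{aE93} solved the problem for Riemann surfaces with non-constant bounded holomorphic functions.

In several variables, S.~Merenkov (\cite{sM02}, \cite[Chapter 4]{sM03}) proved that an isomorphism $E(X)\to E(Y)$, where $X$ and $Y$ are bounded domains, is the conjugation by a biholomorphic or antibiholomorphic map, and that the same holds for an epimorphism. G.~Buzzard and S.~Merenkov \cite{gB03} treated $X=\C^n$. R.~Andrist \cite{rA11} allowed $Y$ to be any manifold in the isomorphism theorem for bounded domains. He also proved the theorem for Stein spaces that contain a properly embedded copy of $\C$, with a variant for embedded discs. Recently R.~Andrist and W.~Zwonek \cite{rA26} added Stein manifolds that retract onto a properly embedded copy of $\C\setminus\{0\}$, and pairs of pseudoconvex Reinhardt domains in $\C^2$. They obtained partial results for Reinhardt domains of higher dimension.

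We show that a domain in a Stein manifold is determined by its semigroup as soon as it has a single non-constant bounded holomorphic function, or a single non-constant entire curve. The curve need not be injective or proper, and bounded functions need not separate points. For manifolds this contains the isomorphism theorems above, and it settles the case of pseudoconvex Reinhardt domains. (Singular spaces, which are permitted in \cite{rA11} and as targets in \cite{rA26}, are not considered here.)

We also study homomorphisms $E(X)\to E(Y)$ that are not onto. For a bounded domain $X$ we prove that every injective homomorphism admits an equivariant embedding of $X$ in $Y$, of one of three kinds. It follows, for example, that the semigroup of a bounded convex domain embeds in that of a manifold of the same dimension only if the two are biholomorphic or antibiholomorphic.

Both results come from one regularity statement, Theorem~\ref{T:Reg}, about maps of sets that intertwine endomorphisms. Its proof uses neither injectivity nor surjectivity of the map, and it does not involve linearization.

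In Section~\ref{S:Sem} we pass from homomorphisms to maps, and in Section~\ref{S:St} we state the results. Theorem~\ref{T:Reg} is proved in Sections~\ref{S:Top}, \ref{S:An}, and~\ref{S:Dif}. It is applied to isomorphisms in Section~\ref{S:Iso}, and to general homomorphisms in Section~\ref{S:Gen}. The Appendix contains examples that show the role of the hypotheses.

\section{Semigroups}\label{S:Sem}

\subsection{Notation}

All manifolds denoted by $X$ or $Y$ are complex, connected, second countable, and of positive dimension. Composition is written as a product. A \emph{homomorphism} $\varphi:\ E(X)\to E(Y)$ is any map that preserves composition; no continuity is assumed. We write $c_x$ for the constant endomorphism with value $x$, $\D$ for the unit disc, and $\overline Y$ for $Y$ with the conjugate complex structure. Thus $E(\overline Y)=E(Y)$. The word \emph{(anti-)biholomorphic} stands for biholomorphic or antibiholomorphic.

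An \emph{entire curve} in $X$ is a holomorphic map $\C\to X$. The manifold $X$ is \emph{holomorphically spreadable} if each of its points is isolated in a fiber of some holomorphic map $X\to\C^N$. An immersion into $Y$ is \emph{totally real} if at no point does the image of its differential contain a complex line. A bounded domain is \emph{Carath\'eodory complete} if every Cauchy sequence for its Carath\'eodory distance converges to a point of the domain. Bounded convex domains and strongly pseudoconvex domains have this property \cite{mJ13}.

\subsection{Intertwining Maps}

\begin{definition}
A map of sets $\psi:\ X\to Y$ is called intertwining if for every $f\in E(X)$ there is $g\in E(Y)$ with $\psi f=g\psi$.
\end{definition}

The identification of points with constant maps goes back to J.~Schreier \cite{jS37}. Parts (b) and (c) of the next lemma are known; see \cite{sM02}, \cite{gB03}.

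\begin{lemma}\label{L:Alg}
Let $\varphi:\ E(X)\to E(Y)$ be a homomorphism. For $y\in Y$ put $\psi_y(x)=\varphi(c_x)(y)$. Then $\psi=\psi_y$ satisfies
\begin{equation}\label{E:Eq}
\varphi(f)\,\psi=\psi f,\ \ \text{for all}\ f\in E(X).
\end{equation}
Moreover:

(a) if the maps $\varphi(c_x)$, $x\in X$, are not all equal, then some $\psi_y$ is non-constant;

(b) if $\varphi$ is onto, then $\psi_y$ does not depend on $y$ and is onto;

(c) if $\varphi$ is an isomorphism, then $\psi_y$ is a bijection.
\end{lemma}

\emph{Proof.} To get (\ref{E:Eq}), apply $\varphi$ to $fc_x=c_{f(x)}$ and evaluate at $y$. Part (a) is clear. Suppose that $\varphi$ is onto. Given $y'\in Y$, choose $f$ with $\varphi(f)=c_{y'}$. From $c_xf=c_x$ we see that $\varphi(c_x)=\varphi(c_x)c_{y'}$ is constant, so $\varphi(c_x)=c_{\psi(x)}$ with $\psi$ independent of $y$. By (\ref{E:Eq}), $\psi f\equiv y'$. This gives (b), and the formula $\varphi(c_x)=c_{\psi(x)}$ gives (c). $\Box$

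\section{Statement of the Theorems}\label{S:St}

\subsection{Isomorphisms}

\begin{theorem}\label{T:Iso}
Suppose that $X$ satisfies one of the following conditions:

(A) $X$ has a non-constant bounded holomorphic function, and $X$ is holomorphically spreadable or Kobayashi hyperbolic;

(B) $X$ has a non-constant entire curve, and $X$ is biholomorphic to a locally closed complex submanifold of some $\C^N$.

Then for every complex manifold $Y$ and every isomorphism $\varphi:\ E(X)\to E(Y)$ there is an (anti-)biholomorphic map $\psi:\ X\to Y$ such that $\varphi(f)=\psi f\psi^{-1}$ for all $f\in E(X)$.
\end{theorem}

A domain in a Stein manifold, in particular any domain in $\C^n$, embeds as a locally closed submanifold of some $\C^N$ and is holomorphically spreadable. For such a domain, therefore, only the first half of (A) or of (B) has to be checked.

\begin{corollary}\label{C:Rein}
The conclusion of Theorem~\ref{T:Iso} holds for every pseudoconvex Reinhardt domain and every convex domain $X\subset\C^n$, $n\geq1$.
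\end{corollary}

\subsection{Homomorphisms}

\begin{theorem}\label{T:Hom}
Let $X$ be a bounded domain in $\C^n$, or $X=\C^n$, and let $Y$ be a complex manifold of dimension $m$. Let $\varphi:\ E(X)\to E(Y)$ be a homomorphism that does not send all constant maps to the same element; for example, $\varphi$ may be any injective homomorphism.

(a) There is a real analytic embedding $\psi:\ X\to Y$ satisfying (\ref{E:Eq}), and it is holomorphic, antiholomorphic, or totally real. In particular $\varphi$ is injective, $m\geq n$, and the third case is impossible when $m<2n$.

(b) If $m=n$, then $\psi(X)$ is open, and every holomorphic function $\psi(X)\to\D$ extends to a holomorphic function $Y\to\D$.

(c) If $m=n$, and $X$ is $\C^n$ or is Carath\'eodory complete, then $\psi$ is an (anti-)biholomorphic map onto $Y$, and $\varphi$ is an isomorphism.
\end{theorem}

If $\varphi$ is onto, then so is $\psi$ by Lemma~\ref{L:Alg}, and (a) shows that $m=n$ and $\psi$ is (anti-)biholomorphic. This recovers the epimorphism theorem of \cite{sM02}, with no assumption on $Y$.

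\subsection{Regularity}

In what follows $P$ denotes either $\C^d$ or the unit ball $\B$ of $\C^d$.

\begin{definition}
A link between $X$ and $P$ is a pair of holomorphic maps $h:\ X\to P$, $\sigma:\ P\to X$, such that the Jacobian determinant of $k=h\sigma$ is not identically zero. We denote by $P^*$ the dense open subset of $P$ where it does not vanish.
\end{definition}

\begin{theorem}\label{T:Reg}
Let $(h,\sigma)$ be a link between $X$ and $P$, and let $\psi:\ X\to Y$ be an intertwining map. Then $\psi\gamma$ is real analytic for every holomorphic map $\gamma:\ P\to X$. Moreover, at least one of the following holds:

(i) all the maps $\psi\gamma$ are holomorphic;

(ii) all the maps $\psi\gamma$ are antiholomorphic;

(iii) $\psi\sigma$ is a totally real immersion on $P^*$.
\end{theorem}

We will take $d=1$ for Theorem~\ref{T:Iso}, and $d=n$ for Theorem~\ref{T:Hom}.

\section{Topology}\label{S:Top}

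\subsection{The Basic Relation}

In Sections~\ref{S:Top}--\ref{S:Dif} we keep the assumptions of Theorem~\ref{T:Reg}, and put $\chi=\psi\sigma$. Following Andrist \cite{rA11}, we work with endomorphisms that factor through functions. If $\gamma:\ P\to X$ is holomorphic and $u\in E(P)$, then $\gamma uh\in E(X)$. Hence there is $g\in E(Y)$, depending on $\gamma$ and $u$, with $\psi\gamma uh=g\psi$. Composing with $\sigma$, we get
\begin{equation}\label{E:Bas}
(\psi\gamma)\,u\,k=g\chi\ \ \text{on}\ P.
\end{equation}
Note that for $a,b\in P$ the map $u(w)=b+M(w-a)$ belongs to $E(P)$ whenever the matrix $M$ is small enough.

\subsection{An Interpolation Lemma}

The next lemma is a variant of P.~Franklin's construction of analytic maps between dense sets \cite{pF25}. A related interpolation was used by Hinkkanen \cite{aH92}, and after him in \cite{rA26}, to prove that certain field automorphisms of $\C$ are continuous.

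\begin{lemma}\label{L:Int}
Let $a,b\in P$, and let $b_\nu\to b$, $b_\nu\neq b$. Let $A_1,A_2,\dots$ be subsets of $P$, the closure of each of which contains a neighborhood of $a$. Then there are $u\in E(P)$, points $a_j\in A_j$, and indices $\nu_1<\nu_2<\dots$, such that $u(a)=b$ and $u(a_j)=b_{\nu_j}$ for all $j$.
\end{lemma}

\emph{Proof.} Fix $\lambda>0$, subject to $|b|+3\lambda<1$ if $P=\B$. Put $u_0(w)=b+\lambda(w-a)$ and $\nu_0=0$. We construct polynomial maps $u_j:\ \C^d\to\C^d$, points $a_j\in A_j\setminus\{a\}$, and indices $\nu_j$, so that
$$
u_j(a)=b,\qquad u_j'(a)=\lambda I,\qquad u_j(a_i)=b_{\nu_i}\ \ (1\leq i\leq j),
$$
and $|u_j(w)-u_{j-1}(w)|<2^{-j}\lambda$ for $|w|\leq j$.

Suppose that $u_{j-1}$ is constructed. It is invertible near $a$. So for a large $\nu_j>\nu_{j-1}$ there is a point $c$ with $u_{j-1}(c)=b_{\nu_j}$, which is so close to $a$ that it lies in the closure of $A_j$ and differs from $a_1,\dots,a_{j-1}$. Also $c\neq a$, since $b_{\nu_j}\neq b$. Take a scalar polynomial $Q$ with $Q(c)\neq0$ that vanishes at $a_1,\dots,a_{j-1}$, and vanishes at $a$ together with its differential. For $a_j\in A_j$ close to $c$ we have $Q(a_j)\neq0$, and we set
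$$
u_j(w)=u_{j-1}(w)+\frac{Q(w)}{Q(a_j)}\,\bigl(b_{\nu_j}-u_{j-1}(a_j)\bigr).
$$
All the interpolation conditions hold. The added term tends to zero locally uniformly as $a_j\to c$, so the estimate holds if $a_j$ is close enough to $c$.

The limit $u=\lim u_j$ is entire and takes the required values. If $P=\B$, then $|u|\leq|b|+3\lambda<1$ on $\B$. Thus $u\in E(P)$ in both cases. $\Box$

\subsection{Continuity of $\psi\gamma$}

\begin{lemma}\label{L:Cont}
For every holomorphic $\gamma:\ P\to X$ the map $\psi\gamma$ is continuous. In particular, $\chi$ is continuous.
\end{lemma}

\emph{Proof.} Let $U\subset P$ be a ball on which $k$ has a right inverse $\tau$, and put $\chi_0=\chi\tau:\ U\to Y$. We first use an observation of H.~Blumberg \cite{hB22}. As $V$ runs over a countable base of $Y$, the boundaries of the closures of the sets $\chi_0^{-1}(V)$ form a countable family of nowhere dense sets. By Baire's theorem some $a\in U$ lies in none of them. Then for every neighborhood $V$ of $\chi_0(a)$, the closure of $\chi_0^{-1}(V)$ contains a neighborhood of $a$. Let $V_1\supset V_2\supset\dots$ be a base of neighborhoods of $\chi_0(a)$, and $A_j=\chi_0^{-1}(V_j)$.

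Suppose that $\psi\gamma$ is discontinuous at $b$. Then there are $b_\nu\to b$ such that the points $\psi\gamma(b_\nu)$ stay outside a neighborhood of $\psi\gamma(b)$. Take $u$ and $a_j$ from Lemma~\ref{L:Int}. By (\ref{E:Bas}), $\psi\gamma u=g\chi_0$ on $U$ for some $g\in E(Y)$. Since $\chi_0(a_j)\to\chi_0(a)$, we obtain
$$
\psi\gamma(b_{\nu_j})=g(\chi_0(a_j))\to g(\chi_0(a))=\psi\gamma(b),
$$
a contradiction. $\Box$

\section{Real Analyticity}\label{S:An}

We show first that $\chi$ is real analytic near one point of $P^*$. To do so we average (\ref{E:Bas}) over translations. Smoothing by integration is classical in the theory of functional equations and of transformation groups (cf.\ \cite{sB45}). The difficulty here is that the maps $g$ need not be invertible or unique, and may depend on $u$ in an arbitrary way. We deal with this by restricting them to a suitable submanifold.

\subsection{A Minimal Submanifold}

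Let $r$ be the least integer for which $\chi$ maps some non-empty open set $U\subset P$ into a locally closed $r$-dimensional complex submanifold of $Y$. If $r=0$, then $\chi$ is locally constant on $U$, and so it is real analytic near a point of $P^*$. Assume that $r\geq1$.

Since $\chi$ is continuous, we may shrink $U$ so that it is relatively compact in $P^*$, and choose a chart $V\cong\D^r\times\D^{\dim Y-r}$ of $Y$ in which
$$
\chi(z)=(\eta(z),0),\ \ z\in U,
$$
with $\eta:\ U\to\D^r$ continuous.

\begin{lemma}\label{L:Un}
Let $W\subset\D^r$ be a domain with $\eta^{-1}(W)\neq\emptyset$. A holomorphic function $F$ on $W$ that vanishes on $\eta(U)\cap W$ is identically zero.
\end{lemma}

\emph{Proof.} Otherwise let $\ell\geq1$ be the least order of vanishing of $F$ at the points of $\eta(U)\cap W$, attained at $\eta(z)$. Every partial derivative of $F$ of order $\ell-1$ vanishes on $\eta(U)\cap W$, and one of them has a non-zero differential at $\eta(z)$. Its zero set is a submanifold of dimension $r-1$ near $\eta(z)$, and $\eta$ maps a neighborhood of $z$ into it. This contradicts the choice of $r$. $\Box$

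\subsection{A Continuous Family}

Fix a closed ball $A\subset U$. Choose $\lambda>0$ so small that for every $a\in A$ the map $u_a(w)=a+\lambda w$ belongs to $E(P)$ and sends $k(U)$ into $U$.

\begin{lemma}\label{L:Fam}
There are open balls $A_0\subset A$ and $W\subset\D^r$, with $U_1=\eta^{-1}(W)\neq\emptyset$, and holomorphic maps $G_a:\ W\to\C^r$, $a\in A_0$, such that
\begin{equation}\label{E:Fam}
\eta(a+\lambda k(z))=G_a(\eta(z)),\ \ z\in\eta^{-1}(W).
\end{equation}
The map $G_a$ depends continuously on $a$ in the topology of locally uniform convergence. For each $a\in A_0$ its differential is invertible at some point of $\eta(U_1)$.
\end{lemma}

\emph{Proof.} Fix $p\in\eta(U)$, and let $W_1\supset W_2\supset\dots$ be balls in $\D^r$ centered at $p$, with radii tending to zero. Let $S_j$ be the set of $a\in A$ for which (\ref{E:Fam}) holds with $W=W_j$ and some holomorphic map $G_a:\ W_j\to\C^r$ whose components are bounded by 1.

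The sets $S_j$ cover $A$. Indeed, (\ref{E:Bas}) with $\gamma=\sigma$ and $u=u_a$ gives $g\in E(Y)$ with $\chi(a+\lambda k(z))=g(\chi(z))$. In particular $g(p,0)\in V$. Hence $g(W_j\times\{0\})\subset V$ for large $j$, and we take for $G_a(\zeta)$ the first $r$ coordinates of $g(\zeta,0)$.

Each $S_j$ is closed, by Montel's theorem and the continuity of $\eta$. So some $S_j$ contains an open ball $A_0$, and we put $W=W_j$. By Lemma~\ref{L:Un}, equation (\ref{E:Fam}) determines $G_a$ uniquely. If $a_i\to a$ in $A_0$, then every limit of a subsequence of the normal family $\{G_{a_i}\}$ satisfies (\ref{E:Fam}) for $a$, and thus equals $G_a$. This proves continuity.

Finally, fix $a\in A_0$, and let $s$ be the maximal rank of $G_a'$ on $W$. This rank is attained at a point $\eta(z)$, $z\in U_1$. That is obvious if $s=0$, and otherwise follows from Lemma~\ref{L:Un} applied to a minor of order $s$. The rank is constant near $\eta(z)$, so $G_a$ maps a neighborhood of $\eta(z)$ into an $s$-dimensional complex submanifold. The map $a+\lambda k$ is open on $U$. Hence, by (\ref{E:Fam}), $\eta$ maps a non-empty open set into this submanifold, and the minimality of $r$ gives $s=r$. $\Box$

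\subsection{Averaging}

Choose $a_0\in A_0$ and $z_1\in U_1$ so that $G_{a_0}'(\eta(z_1))$ is invertible. Let $\rho\geq0$ be a smooth function with integral 1 and compact support in $A_0$. We denote by $\dee_1,\dots,\dee_{2d}$ the derivatives in the real coordinates of $\C^d$, and define holomorphic maps $W\to\C^r$ by
$$
G=\int\rho(a)\,G_a\,da,\qquad H_i=-\int\dee_i\rho(a)\,G_a\,da,\ \ i=1,\dots,2d.
$$
We take the support of $\rho$ so close to $a_0$ that $G'(\eta(z_1))$ is invertible. This is possible by Lemma~\ref{L:Fam} and the Cauchy estimates. Let $G^{-1}$ be the inverse of the restriction of $G$ to a small neighborhood of $\eta(z_1)$.

On the open set $\lambda k(U_1)$ consider the convolution
$$
F(w)=\int\rho(a)\,\eta(a+w)\,da.
$$
It is smooth, and $\dee_iF(w)=-\int\dee_i\rho(a)\,\eta(a+w)\,da$. Therefore (\ref{E:Fam}) gives
$$
F(\lambda k(z))=G(\eta(z)),\qquad (\dee_iF)(\lambda k(z))=H_i(\eta(z)),\ \ z\in U_1.
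$$
Since $\eta$ is continuous, the first relation implies that
\begin{equation}\label{E:Eta}
\eta(z)=G^{-1}\bigl(F(\lambda k(z))\bigr)
\end{equation}
for $z$ near $z_1$. The second one then shows that near $w_1=\lambda k(z_1)$,
$$
\dee_iF=(H_iG^{-1})(F),\ \ i=1,\dots,2d.
$$
Let $\Phi^i_t$ be the local flow of the holomorphic vector field $H_iG^{-1}$. It is real analytic jointly in the time and the initial point. Integrating the equations along the coordinate directions one after another, we find that
$$
F(w_1+t)=\Phi^{2d}_{t_{2d}}\cdots\Phi^1_{t_1}(F(w_1))
$$
for small $t=(t_1,\dots,t_{2d})\in\R^{2d}$. Thus $F$ is real analytic near $w_1$. By (\ref{E:Eta}), $\chi$ is real analytic near $z_1\in P^*$.

\subsection{Analyticity of $\psi\gamma$}

Whether or not $r=0$, we now have a point $z_1\in P^*$ near which $\chi$ is real analytic. Let $\gamma:\ P\to X$ be holomorphic and $b\in P$. Take $u(w)=b+\epsilon(w-k(z_1))$ with a small $\epsilon>0$. Then $uk$ maps a neighborhood of $z_1$ biholomorphically onto a neighborhood of $b$. By (\ref{E:Bas}), $\psi\gamma=g\chi(uk)^{-1}$ there. So $\psi\gamma$ is real analytic near $b$, which proves the first assertion of Theorem~\ref{T:Reg}.

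\section{The Differential}\label{S:Dif}

For a smooth map $F:\ P\to Y$, written in holomorphic coordinates on $Y$, we put
$$
DF(z)(v,w)=\sum_{j=1}^d\Bigl(v_j\frac{\dee F}{\dee z_j}(z)+w_j\frac{\dee F}{\dee\overline z_j}(z)\Bigr),\ \ (v,w)\in\C^d\times\C^d.
$$
This is the complex linear extension of the real differential. It is injective exactly when $F$ is a totally real immersion at $z$. For holomorphic $g$ and $u$ the chain rule reads
\begin{equation}\label{E:Ch}
\begin{aligned}
D(gF)(z)&=g'(F(z))\,DF(z),\\
D(Fu)(z)(v,w)&=DF(u(z))\bigl(u'(z)v,\ \overline{u'(z)}w\bigr).
\end{aligned}
\end{equation}

Suppose that (iii) fails, so that $D\chi(z)(v,w)=0$ for some $z\in P^*$ and $(v,w)\neq0$. Put $v_1=k'(z)v$ and $w_1=\overline{k'(z)}w$. Let $\gamma$ and $b\in P$ be arbitrary. Differentiating (\ref{E:Bas}) at $z$, with $u(\zeta)=b+M(\zeta-k(z))$, we get
$$
D(\psi\gamma)(b)(Mv_1,\overline Mw_1)=0
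$$
for all small matrices $M$. Comparing this with the same relation for $iM$, we see that
$$
D(\psi\gamma)(b)(Mv_1,0)=0,\qquad D(\psi\gamma)(b)(0,\overline Mw_1)=0.
$$
If $w\neq0$, then the vectors $\overline Mw_1$ span $\C^d$. So $\psi\gamma$ satisfies the Cauchy--Riemann equations at $b$. As $\gamma$ and $b$ are arbitrary, (i) holds. If $v\neq0$, we obtain (ii) in the same way. This completes the proof of Theorem~\ref{T:Reg}. $\Box$

\section{Proof of the Isomorphism Theorem}\label{S:Iso}

\subsection{Excluding the Totally Real Case}

\begin{lemma}\label{L:Onto}
If in Theorem~\ref{T:Reg} we have $d=1$ and $\psi$ is onto, then (i) or (ii) holds.
\end{lemma}

\emph{Proof.} Assume (iii), and fix $z\in P^*$. Take $u(\zeta)=z+\epsilon(\zeta-k(z))$ with a small $\epsilon>0$, and $g\in E(Y)$ with $g\psi=\psi\sigma uh$. Then $g\chi=\chi uk$. The map $uk$ fixes $z$ and has a non-zero derivative there. By (\ref{E:Ch}), $D(g\chi)(z)$ has rank 2, and hence $g'(\chi(z))$ has rank at least 2. So $g(Y)$ contains a submanifold of real dimension 4. On the other hand,
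$$
g(Y)=g\psi(X)=\chi uh(X)\subset\chi(P).
$$
The last set is a smooth image of a plane domain, so its 4-dimensional Hausdorff measure, in any Riemannian metric on $Y$, is zero. This is a contradiction. $\Box$

\medskip
Now let $\varphi$ be as in Theorem~\ref{T:Iso}. By Lemma~\ref{L:Alg} it is the conjugation by a bijection $\psi$, and both $\psi$ and $\theta=\psi^{-1}$ are intertwining.

In case (A) we take $P=\D$, a non-constant holomorphic $h:\ X\to\D$, and a coordinate disc $\sigma:\ \D\to X$ on which $h$ is non-constant. In case (B) we regard $X$ as a submanifold of $\C^N$. We take $P=\C$, a non-constant entire curve $\sigma$, and a coordinate function $h$ that is non-constant on it. In both cases $(h,\sigma)$ is a link.

By Lemma~\ref{L:Onto}, after replacing $Y$ with $\overline Y$ if necessary, $\psi\gamma$ is holomorphic for every holomorphic $\gamma:\ P\to X$. In particular $\chi=\psi\sigma$ is holomorphic, and it is non-constant because $\psi$ is injective. A holomorphic bijection between complex manifolds is biholomorphic, so it remains to prove that $\theta$ is holomorphic.

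\subsection{A Bounded Function}

Assume (A). Choose a disc $\Delta\subset\D$ on which $\chi$ is an embedding, and a non-constant affine map $u:\ \D\to\Delta$. The endomorphism $g=\varphi(\sigma uh)=\chi uh\theta$ takes its values in the submanifold $\chi(\Delta)$. Hence
$$
uh\theta=(\chi|_\Delta)^{-1}g
$$
is a non-constant bounded holomorphic function on $Y$. So there is a link between $Y$ and $\D$, and Lemma~\ref{L:Onto} applies to $\theta$. Since $\theta\chi=\sigma$ is not antiholomorphic, we conclude that
\begin{equation}\label{E:Disc}
\theta\gamma\ \text{is holomorphic for every holomorphic}\ \gamma:\ \D\to Y.
\end{equation}
It is now enough to show that $\theta$ is continuous. For then it can be written in local coordinates, where it is continuous and separately holomorphic, and thus holomorphic.

Suppose that $X$ is Kobayashi hyperbolic. By (\ref{E:Disc}), $\theta$ takes chains of holomorphic discs to chains of holomorphic discs, so it does not increase the Kobayashi pseudodistance. This pseudodistance is continuous on $Y\times Y$, and on $X$ it induces the manifold topology \cite{tB72}. Hence $\theta$ is continuous.

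Suppose that $X$ is holomorphically spreadable. Let $y\in Y$, and let $F:\ X\to\C^N$ be a holomorphic map for which $x=\theta(y)$ is isolated in its fiber. By (\ref{E:Disc}) and Hartogs' theorem on separate analyticity, $F\theta$ is holomorphic. If $O$ is any sufficiently small coordinate ball around $x$, then $F(x)\notin F(\dee O)$. By the continuity of $F\theta$, there is a coordinate ball $O'$ centered at $y$ with $\theta(O')\cap\dee O=\emptyset$. Every point of $O'$ lies on a linear disc in $O'$ through $y$. By (\ref{E:Disc}) the image of this disc is connected. It contains $x$, so it lies in $O$. Thus $\theta(O')\subset O$, and $\theta$ is continuous at $y$.

\subsection{An Entire Curve}

Assume (B). As in \cite{rA11}, we transfer functions from $X$ to $Y$, although here $\chi$ need not have an inverse. Let $q$ be a holomorphic function on $X$, and $H=q\theta:\ Y\to\C$. For every entire function $u$,
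\begin{equation}\label{E:H}
\chi uH=\varphi(\sigma uq)\in E(Y).
\end{equation}

We claim that $H$ is continuous. If not, there are $y_j\to y$ such that $H(y_j)$ tends to a point $t\in\C\cup\{\infty\}$ different from $H(y)$. We may assume that $H(y_j)\neq H(y)$ for all $j$. Choose $\alpha,\beta\in\C$ with $\chi(\alpha)\neq\chi(\beta)$. There is an entire function $u$ with $u(H(y))=\alpha$ and $u(H(y_j))\to\beta$. An affine function will do if $t$ is finite, and for $t=\infty$ we interpolate on a discrete set. Then $\chi uH$ is discontinuous at $y$, contrary to (\ref{E:H}).

Given $y\in Y$, choose a translation $u$ so that $\chi$ is an embedding on a disc $\Delta$ around $u(H(y))$. By continuity, $uH$ maps a neighborhood of $y$ into $\Delta$. There $uH=(\chi|_\Delta)^{-1}\varphi(\sigma uq)$, so $H$ is holomorphic. Taking for $q$ the coordinate functions of $\C^N$, we see that $\theta$ is holomorphic as a map into $\C^N$, and hence as a map into the submanifold $X$. This finishes the proof of Theorem~\ref{T:Iso}. $\Box$

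\subsection{Reinhardt and Convex Domains}

We prove Corollary~\ref{C:Rein}. A convex domain other than $\C^n$ lies in a half-space $\{{\rm Re}\,\ell<c\}$, where $\ell\neq0$ is complex linear, and $e^\ell$ is bounded there. The space $\C^n$ satisfies (B).

Let $X$ be a pseudoconvex Reinhardt domain. Its logarithmic image
$$
L=\{t\in\R^n:\ (e^{t_1},\dots,e^{t_n})\in X\}
$$
is open and convex. Let $K$ be the convex cone of those $\alpha\in\R^n$ for which $\langle\alpha,t\rangle$ is bounded above on $L$.

If $K$ has interior points, then it contains an integer vector $\alpha\neq0$. The monomial $z^\alpha$ is bounded on the complement of the coordinate hyperplanes in $X$. It extends to $X$ by Riemann's theorem, and (A) holds.

Otherwise $K$ is orthogonal to a vector $v\neq0$. Since $L$ is an intersection of half-spaces with normals in $K$, it is invariant under translations along $v$. For $t\in L$, the map $\zeta\mapsto(e^{t_1+\zeta v_1},\dots,e^{t_n+\zeta v_n})$ is then a non-constant entire curve in $X$, and (B) holds. $\Box$

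\section{Generalization to Homomorphisms}\label{S:Gen}

Here we prove Theorem~\ref{T:Hom}. By Lemma~\ref{L:Alg}(a) there is a non-constant map $\psi:\ X\to Y$ satisfying (\ref{E:Eq}).

\subsection{The Embedding}

If $X=\C^n$, we take $P=\C^n$ and $h=\sigma={\rm id}$. If $X$ is bounded, we take $P=\B\subset\C^n$, $h(z)=\epsilon z$, and $\sigma(z)=x+\delta z$, where $x\in X$ is arbitrary and $\epsilon,\delta>0$ are small. These are links with $P^*=P$, and the maps $\sigma$ are charts that cover $X$. By Theorem~\ref{T:Reg}, $\psi$ is real analytic. If it is neither holomorphic nor antiholomorphic, then (i) and (ii) fail. In that case (iii) holds for each of these links, and $\psi$ is a totally real immersion.

For $x,p\in X$ and a small matrix $M$, the map $f(z)=p+M(z-x)$ belongs to $E(X)$. We use it to prove injectivity, much as in \cite{sM02}. If $\psi(x)=\psi(x')$ with $x\neq x'$, then (\ref{E:Eq}) gives $\psi(p)=\psi(p+M(x'-x))$ for every $p$ and all small $M$. So $\psi$ is locally constant, which is impossible. Similarly, if $\psi$ is holomorphic and $\psi'(x)v=0$ with $v\neq0$, then differentiating (\ref{E:Eq}) at $x$ gives $\psi'(p)Mv=0$, and again $\psi$ is constant. The antiholomorphic case follows by passing to $\overline Y$. Thus $\psi$ is always an injective immersion.

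We check that it is a homeomorphism onto its image. Let $X$ be bounded, and $\psi(x_j)\to\psi(x)$. Take an injective affine map $f$ of $X$ into a closed ball $K\subset X$. By (\ref{E:Eq}), $\psi(f(x_j))\to\psi(f(x))$. Since $\psi$ is continuous and injective on the compact set $K$, we get $f(x_j)\to f(x)$, and so $x_j\to x$.

If $X=\C^n$, then $\psi$ is proper. Otherwise there are $x_j\to\infty$ for which $\psi(x_j)$ converges. After passing to a subsequence, one of the coordinates of $x_j$ takes distinct values that tend to infinity. By interpolation, some $f\in E(\C^n)$ sends the points $x_j$ alternately to two distinct points. Then $\varphi(f)(\psi(x_j))=\psi(f(x_j))$ diverges, contrary to the continuity of $\varphi(f)$.

The injectivity of $\varphi$ follows from that of $\psi$ and (\ref{E:Eq}). An immersion of $X$ requires $m\geq n$, and a totally real one requires $m\geq2n$. This proves (a).

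\subsection{Equal Dimensions}

Let $m=n$. After replacing $Y$ with $\overline Y$ if necessary, $\psi$ is a biholomorphic map onto an open subset of $Y$. If $X=\C^n$, this subset is also closed, since $\psi$ is proper, and (b) and (c) follow. So we assume that $X$ is bounded, and identify it with $\psi(X)$. Then $\varphi(f)$ is an extension of $f$ to $Y$.

After an affine change of coordinates, $X$ contains the closure of $\D^n$. Put $\gamma(t)=(t,0,\dots,0)$ for $|t|\leq1$. Let $h:\ X\to\D$ be any holomorphic function, $g=\varphi(\gamma h)$, and let $W$ be the component of $g^{-1}(\D^n)$ that contains $X$. By the identity theorem, $g=\gamma H$ on $W$, where $H:\ W\to\D$ is a holomorphic extension of $h$. We show that $W=Y$.

If not, there are $y_j\in W$ that converge to a point $y\in\dee W$. Then $g(y)\notin\D^n$, and hence $|H(y_j)|\to1$. Every sequence in $\D$ that tends to the unit circle has a subsequence on which any bounded sequence of values can be interpolated by a bounded holomorphic function \cite[Chapter 10]{kH62}. So, after passing to a subsequence, we find $u\in E(\D)$ for which $u(H(y_j))$ alternates between two distinct values. The maps $\varphi(\gamma uh)$ and $\gamma uH$ agree on $X$, and therefore on $W$. It follows that $\varphi(\gamma uh)(y_j)$ diverges, which is a contradiction. This proves (b).

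By (b), the Carath\'eodory distance of $X$ is the restriction of the Carath\'eodory pseudodistance of $Y$, and the latter is continuous. If $X\neq Y$, then a sequence in $X$ that converges to a point of $Y\setminus X$ is a Cauchy sequence with no limit in $X$. Hence $X=Y$ when $X$ is Carath\'eodory complete. Then $\varphi$ is the conjugation by $\psi$, which gives (c) and completes the proof of Theorem~\ref{T:Hom}. $\Box$

\begin{thebibliography}{99}

\bibitem{rA11} R.~B.~Andrist, Stein spaces characterized by their endomorphisms, \emph{Trans. Amer. Math. Soc.} 363 (2011), 2341--2355.

\bibitem{rA26} R.~B.~Andrist and W.~Zwonek, Reinhardt domains determined by their endomorphisms, arXiv:2604.19364 (2026).

\bibitem{tB72} T.~J.~Barth, The Kobayashi distance induces the standard topology, \emph{Proc. Amer. Math. Soc.} 35 (1972), 439--441.

\bibitem{hB22} H.~Blumberg, New properties of all real functions, \emph{Trans. Amer. Math. Soc.} 24 (1922), 113--128.

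\bibitem{sB45} S.~Bochner and D.~Montgomery, Groups of differentiable and real or complex analytic transformations, \emph{Ann. of Math.} 46 (1945), 685--694.

\bibitem{gB03} G.~T.~Buzzard and S.~Merenkov, Maps conjugating holomorphic maps in $\C^n$, \emph{Indiana Univ. Math. J.} 52 (2003); arXiv:math/0301120.

\bibitem{aE93} A.~Eremenko, On the characterization of a Riemann surface by its semigroup of endomorphisms, \emph{Trans. Amer. Math. Soc.} 338 (1993), 123--131.

\bibitem{pF25} P.~Franklin, Analytic transformations of everywhere dense point sets, \emph{Trans. Amer. Math. Soc.} 27 (1925), 91--100.

\bibitem{aH92} A.~Hinkkanen, Functions conjugating entire functions to entire functions and semigroups of analytic endomorphisms, \emph{Complex Variables Theory Appl.} 18 (1992), 149--154.

\bibitem{kH62} K.~Hoffman, \emph{Banach Spaces of Analytic Functions}, Prentice-Hall, 1962.

\bibitem{mJ13} M.~Jarnicki and P.~Pflug, \emph{Invariant Distances and Metrics in Complex Analysis}, 2nd ed., de Gruyter, 2013.

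\bibitem{sM02} S.~Merenkov, Equivalence of domains with isomorphic semigroups of endomorphisms, \emph{Proc. Amer. Math. Soc.} 130 (2002), 1743--1753.

\bibitem{sM03} S.~Merenkov, \emph{Determining Biholomorphic Type of a Manifold Using Combinatorial and Algebraic Structures}, Ph.D. thesis, Purdue University, 2003; arXiv:1305.5230.

\bibitem{jS37} J.~Schreier, \"Uber Abbildungen einer abstrakten Menge auf ihre Teilmengen, \emph{Fund. Math.} 28 (1937), 261--264.

\end{thebibliography}

\appendix

\section{Examples}

In each example below $\varphi$ takes constants to constants, so (\ref{E:Eq}) determines $\psi$ uniquely.

\subsection{Being Stein is not Enough}

This example is in the spirit of \cite{aH92} and \cite{gB03}. Let $X=(\C\setminus\{0,1\})^n$. By Picard's theorem and the Riemann--Hurwitz formula, a non-constant endomorphism of $\C\setminus\{0,1\}$ is one of the six M\"obius maps $\mu$ that permute $0,1,\infty$. By continuity and the identity theorem, each component of an endomorphism of $X$ is then a constant or has the form $\mu(z_i)$. The maps $\mu$ have rational coefficients. So a discontinuous field automorphism of $\C$, applied to all coordinates, conjugates $E(X)$ onto itself. Thus in every dimension Theorem~\ref{T:Iso} fails for some Stein domain that has neither a non-constant bounded holomorphic function nor a non-constant entire curve.

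\subsection{An Entire Curve Alone is not Enough}

Let $S$ be a compact Riemann surface of genus at least 3 with no non-trivial automorphisms, and $X=\C\times S$. The endomorphisms of $X$ are the maps $(z,w)\mapsto(u(z),w)$ and $(z,w)\mapsto(u(z),c)$, where $u$ is entire and $c\in S$. Every permutation of the set $S$ conjugates $E(X)$ onto itself. So the second half of (B) cannot simply be omitted.

\subsection{Sharpness of Theorem~\ref{T:Hom}}

For $Y=X\times\overline X$, where $\overline X$ is the conjugate manifold, the formula $\varphi(f)=f\times f$ defines an injective homomorphism. Here $\psi$ is the diagonal embedding, which is totally real. Hence the third case in (a) occurs already for $m=2n$.

Every endomorphism of $\D\setminus\{0\}$ extends to an endomorphism of $\D$. This gives an injective homomorphism with $m=n$ for which $\psi$ is not onto. Hence the completeness assumption in (c) cannot be omitted.

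\end{document}
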